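\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\bI}{\mathbf{I}}

\begin{document}

\title{The Generalized Degrees of Freedom Region and Approximate Capacity of the MIMO Interference Channel with Delayed CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized degrees of freedom (GDoF) region of the two-user multiple-input multiple-output (MIMO) interference channel with delayed channel state information at the transmitters (CSIT) is determined for all four antenna numbers, all four link strength exponents, and every fading law with a density and finite variance. It is given by eight explicit inequalities. Under Rayleigh fading, the same inequalities give the capacity region to within a constant that depends only on the antenna numbers. Both results rest on single-letter inner and outer bounds which, for every fading law of finite variance, differ by at most one bit per receive antenna. The outer bound is evaluated with an inequality that compares observations of different strengths and holds for arbitrary inputs. The inner bound uses block-Markov encoding, joint backward decoding of messages and quantized interference, and coded time sharing between two power splits. On the Z-interference channel, the result confirms the region of Mohanty and Varanasi under weak interference and shows that their outer bound can be exceeded under strong interference. On the symmetric channel, the sum-GDoF is a W-shaped function of the interference exponent that is in general not piecewise linear.
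\end{abstract}

\section{INTRODUCTION}

\IEEEPARstart{I}{n} the two-user interference channel (IC), each of two transmitters sends a message to its own receiver and is overheard by the other receiver. The four links usually differ widely in strength, and under fast fading the channel state is out of date by the time it has been fed back. The GDoF metric accounts for the first of these features, and the delayed CSIT model accounts for the second. This paper treats them together, with no symmetry assumption and with both cross links present.

Maddah-Ali and Tse \cite{MAT} discovered that completely outdated CSIT increases the degrees of freedom (DoF) of the broadcast channel. Vaze and Varanasi \cite{VV} then found the delayed CSIT DoF region of the MIMO IC, which is the case of four equally strong links. With perfect CSIT, the GDoF region and the approximate capacity are due to Etkin, Tse and Wang \cite{ETW} for single antennas; for multiple antennas, see Telatar and Tse \cite{TT} and Karmakar and Varanasi \cite{KV}.

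The work closest to this paper is that of Mohanty and Varanasi \cite{MV}. They state the delayed CSIT GDoF region of the MIMO Z-interference channel (Z-IC), in which one cross link is absent, for equally strong direct links. In \cite{MV2} they give bounds on the symmetric GDoF of the fully symmetric MIMO IC, which meet for part of the range of the interference exponent. Zhang, Zhuang and Xu \cite{ZZX} state the sum-GDoF of the IC with two-antenna transmitters and single-antenna receivers over a range of unequal cross links. The broadcast counterpart of the problem is treated in \cite{CEJ,ZBC}.

Results finer than GDoF are known for related models. Vahid, Maddah-Ali and Avestimehr obtained the approximate capacity of a two-user broadcast channel with delayed CSIT \cite{VMA2} and the capacity of the binary fading IC with delayed CSIT \cite{VMA1}. The approximate capacity of the Gaussian fading IC with delayed CSIT is posed as a problem in \cite{VMA1}. Constant gaps for single-antenna fading ICs were proved in \cite{Far} with instantaneous knowledge of the cross links, and in \cite{ZG} for the Z-IC without CSIT.

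This paper makes three contributions.
\begin{enumerate}
\item The GDoF region of the general MIMO IC with delayed CSIT is found in closed form. Under Rayleigh fading, it approximates the capacity region uniformly in the link strengths (Theorem \ref{thm:gdof}).
\item For any fading law of finite variance, the capacity region is characterized to within $\min(M_j,N_i)$ bits for user $i$, where $M_j$ and $N_i$ count the antennas of the interferer and of the receiver (Theorem \ref{thm:cap}). With single-antenna receivers the gap is one bit.
\item Two earlier statements are corrected. The region in \cite{MV} is too small in part of the strong interference regime, as an elementary scheme in Section \ref{sec:disc} confirms. For equal cross-link exponents $\alpha$, the formula of \cite{ZZX} is too large when $0<\alpha<2/3$ and too small when $1<\alpha<2$.
\end{enumerate}

Several ingredients come from earlier work. The genie signal and the computation of the gap are those of El Gamal and Costa \cite{EC} and of \cite{TT}. Quantizing past interference and multicasting it in a block-Markov scheme is the method of \cite{Yang,Yi,MV}; see also \cite{SW}. Decoding messages jointly with quantization indices, and ignoring a transmitter whose index cannot be decoded, are techniques from relay networks \cite{NNC,WX,HK}. What makes the two bounds meet here is that the past of the genie signal in the converse plays exactly the role of the cloud center in the scheme. To evaluate the bounds, we use Lemmas \ref{lem:two} and \ref{lem:key} instead of the extremal inequality used in \cite{Yi,MV}. These lemmas extend the statistical equivalence argument of \cite{VV} to unequal strengths, with a bounded error. They are related to the sum-set inequalities of Davoodi and Jafar \cite{DJ} and to the projection theorems of Falconer and Howroyd \cite{FH}, whose kernel method we adapt in Appendix \ref{app:fading}.

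Sections \ref{sec:model} and \ref{sec:main} give the model and the results. Section \ref{sec:outer} proves the outer bounds. Section \ref{sec:scheme} analyzes the coding scheme, and Section \ref{sec:inner} chooses its parameters. Sections \ref{sec:disc} and \ref{sec:conc} contain the discussion and the conclusion.

Throughout, $(i,j)$ ranges over $(1,2)$ and $(2,1)$. Logarithms are binary and $x^+=\max(x,0)$. For a matrix, $|\cdot|$ is the determinant, $\|\cdot\|$ the Frobenius norm and $\dagger$ the conjugate transpose. A \emph{fresh noise} is a $\CN(0,\bI)$ vector independent of everything else. In a list of numbers, $a^{[k]}$ stands for $k$ copies of $a$. The list $\lambda-a$ is obtained by subtracting $a$ from every entry of $\lambda$.

\section{THE CHANNEL MODEL}\label{sec:model}

Transmitter $i$ has $M_i$ antennas and receiver $i$ has $N_i$ antennas. At time $t$,
\[
Y_i(t)=\sqrt{\rho^{\alpha_{ii}}}H_{ii}(t)X_i(t)+\sqrt{\rho^{\alpha_{ij}}}H_{ij}(t)X_j(t)+Z_i(t),
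\]
where $\rho>1$, the four exponents are nonnegative, and the $Z_i(t)$ are fresh noises. Let $\cH(t)$ be the collection of the four channel matrices. The states $\cH(t)$ are independent and identically distributed (i.i.d.), are independent of the messages, and have finite second moments. A superscript $t$ denotes a sequence up to time $t$.

The fading is called \emph{continuous} if the entries of $\cH(t)$ have a joint density, and \emph{Rayleigh} if they are i.i.d.\ $\CN(0,1)$. A cross link may be absent. In that case we put $H_{ij}=0$ and $\alpha_{ij}=0$, and the two terms refer to the remaining matrices.

The messages $W_1,W_2$ are independent and uniform. Under delayed CSIT, $X_i(t)$ is a function of $(W_i,\cH^{t-1})$, subject to $\frac1n\sum_{t=1}^n\E\|X_i(t)\|^2\le1$. Receiver $i$ estimates $W_i$ from $(Y_i^n,\cH^n)$. The capacity region $C(\rho)$ is the closure of the set of rate pairs $(R_1,R_2)$ achievable with vanishing error probability. The GDoF region $\mathbf D$ consists of all limits of $(R_1(\rho),R_2(\rho))/\log\rho$ as $\rho\to\infty$, with $(R_1(\rho),R_2(\rho))\in C(\rho)$.

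\section{MAIN RESULTS}\label{sec:main}

For a list $\lambda=(\lambda_1,\dots,\lambda_K)$ of real numbers, let $f(M,\lambda)$ be the sum of the $\min(M,K)$ largest of $\lambda_1^+,\dots,\lambda_K^+$. This is the function used in \cite{KV,MV}. We need the following averaged form of its basic property.

\begin{lem}\label{lem:det}
Let $g$ be a random $K\times M$ matrix with rows $g_k$, with a density and finite second moments. Then
\[
\E\log\Bigl|\bI+\sum_k\rho^{\lambda_k}g_k^\dagger g_k\Bigr|=f(M,\lambda)\log\rho+o(\log\rho).
\]
If the entries of $g$ are i.i.d.\ $\CN(0,1)$, the error is bounded in terms of $K$ and $M$ alone.
\end{lem}
\begin{IEEEproof}
By the Cauchy--Binet formula, the determinant equals $\sum_{J}\rho^{\sum_{k\in J}\lambda_k}|g_Jg_J^\dagger|$, where $J$ runs over the sets of at most $M$ rows. The largest exponent is $f=f(M,\lambda)$. If $J$ attains it, the determinant lies between $\max(1,\rho^f|g_Jg_J^\dagger|)$ and $\rho^f(1+\|g\|^2)^M$. Since $|g_Jg_J^\dagger|>0$ almost surely, dominated convergence gives the first claim. For Gaussian entries $\E\log|g_Jg_J^\dagger|$ is finite, which gives the second.
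\end{IEEEproof}

Define
\begin{align*}
m_i&=\min(M_i,N_j), & \sigma_i&=m_i\alpha_{ji},\\
A_i&=\min(M_i,N_i)\alpha_{ii}, & B_i&=f\bigl(N_i,(\alpha_{ii}^{[M_i]},\alpha_{ij}^{[M_j]})\bigr),\\
\Lambda_i&=\bigl(\alpha_{ji}^{[N_j]},\alpha_{ii}^{[N_i]}\bigr), &
\Lambda_i'&=\bigl(\alpha_{ji}^{[N_j]},\alpha_{ii}^{[N_i-m_j]},(\alpha_{ii}-\alpha_{ij})^{[m_j]}\bigr),\\
\phi_i(a)&=f(M_i,\Lambda_i-a), & \psi_i(a)&=\sigma_j+f(M_i,\Lambda_i'-a).
\end{align*}
Here $A_i$ and $\sigma_i$ are the GDoF of the direct link and of the cross link leaving transmitter $i$, and $B_i$ is the sum-GDoF of the multiple-access channel at receiver $i$. Finally, let
\[
p_i=\phi_i(\alpha_{ji}),\qquad q_i=\psi_i(\alpha_{ji}),\qquad
\mu_i=\frac{\phi_i(0)-p_i}{\sigma_i},\qquad \nu_i=\frac{\psi_i(0)-q_i}{\sigma_i},
\]
with $\mu_i=\nu_i=1$ when $\sigma_i=0$.

\begin{thm}\label{thm:gdof}
Under continuous fading, the GDoF region $\mathbf D$ of the MIMO IC with delayed CSIT is the set of nonnegative pairs $(d_1,d_2)$ such that, for $(i,j)=(1,2)$ and $(2,1)$,
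\begin{align}
d_i&\le A_i,\label{eq:D1}\\
d_i+\mu_id_j&\le p_i+\mu_iB_j,\label{eq:D2}\\
d_i+\Bigl(\nu_i+\frac1{\mu_j}\Bigr)d_j&\le q_i+\nu_iB_j+\frac{p_j}{\mu_j},\label{eq:D3}\\
d_i+\nu_id_j&\le q_i+\nu_iB_j-\frac{B_j-q_j}{\nu_j}.\label{eq:D4}
\end{align}
Under Rayleigh fading there is a constant $c$, depending only on $(M_1,M_2,N_1,N_2)$, with the following property for all $\rho>1$ and all exponents. If $(R_1,R_2)$ lies in either of the regions $C(\rho)$ and $(\log\rho)\mathbf D$, then $((R_1-c)^+,(R_2-c)^+)$ lies in the other.
\end{thm}

The second theorem needs no density. Let $\cP$ be the set of laws of $(Q,U_1,X_1,U_2,X_2)$ such that $\E\|X_i\|^2\le1$ and the pairs $(U_1,X_1)$ and $(U_2,X_2)$ are independent given $Q$. The variables $Q,U_1,U_2$ take values in arbitrary standard Borel spaces. Given $P\in\cP$, draw a state $\cH$ independently, let $Y_1,Y_2$ be the channel outputs, and put
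\[
G=(Q,\cH),\qquad S_i=\sqrt{\rho^{\alpha_{ji}}}H_{ji}X_i+\hat Z_i,\qquad s_i=I(X_i;S_i|U_i,G),
\]
where $\hat Z_i$ is a fresh noise. We also write $P$ for the joint law of all these variables. Let
\begin{align*}
I_{i1}&=I(X_i;Y_i|X_j,G), & I_{i2}&=I(X_i,X_j;Y_i|G),\\
I_{i3}&=I(X_i;Y_i,S_i|U_i,X_j,G), & I_{i4}&=I(X_i,X_j;Y_i,S_i|U_i,G),
\end{align*}
and
\[
R_i^*(P)=\min\{I_{i1},\ I_{i2}-s_j,\ I_{i3},\ I_{i4}-s_j\}.
\]
All these quantities are finite by the moment assumptions.

\begin{thm}\label{thm:cap}
For every fading law with finite second moments, $C(\rho)$ is contained in the closure of
\[
\bigcup_{P\in\cP}[0,R_1^*(P)]\times[0,R_2^*(P)],
\]
and it contains $\bigl((R_1^*(P)-m_2)^+,(R_2^*(P)-m_1)^+\bigr)$ for every $P\in\cP$. For the inner bound, transmitter $i$ needs delayed knowledge of $H_{ji}$ only.
\end{thm}

The outer bounds of both theorems are proved in Section \ref{sec:outer}, and the inner bounds in Sections \ref{sec:scheme} and \ref{sec:inner}. The proofs use a parametric form of \eqref{eq:D1}--\eqref{eq:D4}. For $\theta=(\theta_1,\theta_2)\in[0,1]^2$, let
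\begin{equation}\label{eq:delta}
\delta_i(\theta)=\min\{A_i,\ B_i-\theta_j\sigma_j,\ p_i+\mu_i\theta_i\sigma_i,\ q_i+\nu_i\theta_i\sigma_i-\theta_j\sigma_j\}.
\end{equation}

\begin{lem}\label{lem:param}
The numbers $\delta_i(\theta)$ are nonnegative, and the region \eqref{eq:D1}--\eqref{eq:D4} is the union over $\theta\in[0,1]^2$ of the rectangles $[0,\delta_1(\theta)]\times[0,\delta_2(\theta)]$.
\end{lem}
\begin{IEEEproof}
The proof is given in Appendix \ref{app:param}.
\end{IEEEproof}

The following two special cases are derived in Section \ref{sec:disc}.

\begin{cor}\label{cor:Z}
Under continuous fading, the GDoF region of the Z-IC ($H_{21}=0$) with arbitrary exponents $\alpha_{11},\alpha_{12},\alpha_{22}$ is given by $0\le d_i\le A_i$ and
\begin{equation}\label{eq:Z}
d_2\le\phi_2(0)-\mu_2(d_1-B_1+\sigma_2).
\end{equation}
\end{cor}

\begin{cor}\label{cor:sym}
Let $M_1=M_2=M\ge N=N_1=N_2$, $\alpha_{11}=\alpha_{22}=1$ and $\alpha_{12}=\alpha_{21}=\alpha$. Put $r=\min(2,M/N)$. Under continuous fading, the sum-GDoF $d_\Sigma=\max_{\mathbf D}(d_1+d_2)$ satisfies
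\[
\frac{d_\Sigma}{2N}=\begin{cases}
1-\dfrac{\alpha}{r}, & 0\le\alpha\le\frac12,\\[2mm]
1-\dfrac{\alpha(1-\alpha)}{\alpha+(r-1)(1-\alpha)}, & \frac12\le\alpha\le\frac23,\\[3mm]
1-\dfrac{\alpha}{1+r}, & \frac23\le\alpha\le1,\\[2mm]
\min\Bigl(1,\dfrac{\alpha(\alpha+r-1)}{2\alpha+r-1}\Bigr), & \alpha\ge1.
\end{cases}
\]
\end{cor}

\section{PROOF OF OUTER BOUND}\label{sec:outer}

We first obtain the single-letter bound of Theorem \ref{thm:cap}. We then show that, for any input law, the single number $s_i$ controls both $I_{i3}$ and $I_{i4}$. This yields the outer bound of Theorem \ref{thm:gdof}.

\subsection{The single-letter bound}

Fix a code of length $n$, and generate $S_i(t)$ from $X_i(t)$ and $H_{ji}(t)$ with fresh noises $\hat Z_i(t)$. Let $T$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Set
\[
Q=(T,\cH^{T-1}),\qquad U_i=S_i^{T-1},\qquad X_i=X_i(T),\qquad \cH=\cH(T).
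\]
The pair $(S_i^{t-1},X_i(t))$ is a function of $(W_i,\hat Z_i^{t-1},\cH^{t-1})$. Hence these variables have a law $P\in\cP$, and $\cH$ is independent of $(Q,U_1,X_1,U_2,X_2)$.

Given $(W_1,\cH^n)$, the contribution of transmitter 1 can be subtracted from $Y_1^n$. What remains has the same joint law with $(W_2,\cH^n)$ as $S_2^n$. The states after time $t$ are independent of all variables up to time $t$, so
\begin{equation}\label{eq:s2}
I(W_2;Y_1^n|W_1,\cH^n)=\sum_{t=1}^n\bigl[h(S_2(t)|S_2^{t-1},\cH^t)-h(\hat Z_2)\bigr]=ns_2 .
\end{equation}
By the chain rule, and because conditioning does not increase entropy,
\begin{align*}
I(W_1,W_2;Y_1^n,S_1^n|\cH^n)&\le\sum_t\bigl[h(Y_1(t),S_1(t)|S_1^{t-1},\cH^t)-h(Z_1,\hat Z_1)\bigr]=nI_{14},\\
I(W_1;Y_1^n,S_1^n|W_2,\cH^n)&\le\sum_t\bigl[h(Y_1(t),S_1(t)|S_1^{t-1},X_2(t),\cH^t)-h(Z_1,\hat Z_1)\bigr]=nI_{13}.
\end{align*}
The same steps without $S_1$ give $I(W_1,W_2;Y_1^n|\cH^n)\le nI_{12}$ and $I(W_1;Y_1^n|W_2,\cH^n)\le nI_{11}$.

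Since the messages are independent, $I(W_1;Y_1^n|\cH^n)\le I(W_1;Y_1^n|W_2,\cH^n)$. By \eqref{eq:s2}, we also have $I(W_1;Y_1^n|\cH^n)=I(W_1,W_2;Y_1^n|\cH^n)-ns_2$. Therefore $I(W_1;Y_1^n|\cH^n)\le nR_1^*(P)$. The same holds for user 2 with the same $P$. Fano's inequality now gives the outer bound of Theorem \ref{thm:cap}.

\subsection{Observations of unequal strength}

We repeatedly use the following fact. If $y$ is a function of $X$ and the conditioning variables plus a fresh noise $z$, then $I(X;y|\cdot)=h(y|\cdot)-h(z)$. This quantity can only grow when another observation is removed from the conditioning or is made noisier.

\begin{lem}\label{lem:lin}
Let the vectors $\xi$ and $\zeta$ be functions of $(X,U)$, with $\zeta\in\mathbb C^k$. Let the matrix $\Gamma$ be a function of $U$, and let $Z,Z'$ be fresh noises. Then
\[
I(X;\zeta+Z'|\xi+Z,U)\le k\,\E\log\bigl(1+\|\Gamma\|^2+\E[\|\zeta-\Gamma\xi\|^2\,|\,U]\bigr).
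\]
\end{lem}
\begin{IEEEproof}
The left side is at most $h(\zeta-\Gamma\xi+Z'-\Gamma Z|U)-h(Z')$. Bound the first entropy by that of a white Gaussian vector with the same conditional power.
\end{IEEEproof}

For the rest of this subsection, $(X,U)$ is any pair with $X\in\mathbb C^M$ and $\E\|X\|^2\le1$. For a row vector $g$, let $y_a(g)$ denote $\rho^{a/2}gX$ plus a fresh noise. For a list $\lambda$ of length $K$, define
\[
F(\lambda)=I\bigl(X;y_{\lambda_1}(g_1),\dots,y_{\lambda_K}(g_K)\,\big|\,U,g_1,\dots,g_K\bigr),
\]
where the rows $g_k$ are i.i.d.\ $\CN(0,\bI)$ and independent of $(X,U)$. The function $F$ is symmetric, is nondecreasing in each entry, and satisfies
\begin{equation}\label{eq:Ftriv}
0\le F(\lambda)\le\sum_k\log(1+\rho^{\lambda_k}).
\end{equation}

\begin{lem}\label{lem:two}
For $0\le a\le\beta$ with $\beta>0$,
\[
F(\beta,a)-F(\beta)\le\frac a\beta F(\beta)+\log36 .
\]
\end{lem}
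\begin{IEEEproof}
Call the left side $\Delta$. Choose $a_0$ and $b$ with $0\le a_0\le a\le b\le\beta$, and put $b_0=b-a+a_0$ and $\epsilon=\rho^{a-b}\le1$. For independent $\CN(0,\bI)$ rows $g$ and $\tilde g$, the row
\[
g'=\sqrt{1-\epsilon}\,g+\sqrt\epsilon\,\tilde g
\]
is again $\CN(0,\bI)$. Consider five observations with independent noises:
\[
y=y_b(g),\quad y'=y_b(g'),\quad y_0'=y_{b_0}(g'),\quad v=y_a(\tilde g),\quad v_0=y_{a_0}(\tilde g).
\]
All mutual informations in this proof are conditioned on $(U,g,\tilde g)$. The noiseless signals satisfy
\begin{align*}
\rho^{a/2}\tilde gX&=\rho^{b/2}g'X-\sqrt{1-\epsilon}\,\rho^{b/2}gX,\\
\rho^{b_0/2}g'X&=\sqrt{1-\epsilon}\,\rho^{(b_0-b)/2}\rho^{b/2}gX+\rho^{a_0/2}\tilde gX .
\end{align*}
Since $b_0\le b$, Lemma \ref{lem:lin} gives
\[
I(X;v|y,y')\le\log3,\qquad I(X;y_0'|y,v_0)\le\log3,\qquad I(X;y_0'|y')\le1 .
\]
The last of these implies $I(X;y'|y_0')\le F(b)+1-F(b_0)$. As $y$ is a noisier version of $y_\beta(g)$,
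\begin{align}
\Delta&\le I(X;v|y)\le I(X;v_0,y_0',y',v|y)\nonumber\\
&\le I(X;v_0)+I(X;y_0'|y,v_0)+I(X;y'|y_0')+I(X;v|y,y')\nonumber\\
&\le F(a_0)+F(b)-F(b-a+a_0)+\log18 .\label{eq:arc}
\end{align}
Integrate \eqref{eq:arc} over $b\in[a,\beta]$ with $a_0=0$, using $F(0)\le1$. Integrate it also over $a_0\in[0,a]$ with $b=\beta$. The sum of the two results gives
\[
\beta\Delta\le\int_a^\beta F-\int_0^{\beta-a}F+\int_0^aF+aF(\beta)-\int_{\beta-a}^\beta F+\beta\log36 .
\]
The four integrals cancel, which proves the lemma.
\end{IEEEproof}

\begin{lem}\label{lem:key}
Let $\beta\ge0$, $N\ge1$ and $m=\min(M,N)$. There is a $\theta\in[0,1]$ such that
\begin{equation}\label{eq:key1}
F(\beta^{[N]})=\theta m\beta\log\rho+\cO(1)
\end{equation}
and, for every list $\lambda$ that contains $N$ copies of $\beta$,
\begin{equation}\label{eq:key2}
F(\lambda)\le\bigl[\theta f(M,\lambda)+(1-\theta)f(M,\lambda-\beta)\bigr]\log\rho+\cO(1).
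\end{equation}
The $\cO(1)$ terms are bounded in terms of $M$ and the lengths of the lists alone.
\end{lem}
\begin{IEEEproof}
By \eqref{eq:Ftriv}, we can choose $\theta\in[0,1]$ with
\begin{equation}\label{eq:theta}
0\le F(\beta^{[m]})-\theta m\beta\log\rho\le m .
\end{equation}
Raising a negative entry of $\lambda$ to zero does not decrease $F(\lambda)$ and leaves the right side of \eqref{eq:key2} unchanged. So assume $\lambda_1\ge\dots\ge\lambda_K\ge0$.

First, the observations with $k>M$ can be discarded. Let $\bar g$ be the square matrix of the first $M$ rows. The $k$th noiseless signal is a linear combination of the first $M$, with a coefficient vector of norm at most $\|g_k\bar g^{-1}\|$. By Lemma \ref{lem:lin}, discarding it lowers $F$ by at most
\[
\E\log(1+\|g_k\bar g^{-1}\|^2)=\E\log|\bar g^\dagger\bar g+g_k^\dagger g_k|-\E\log|\bar g^\dagger\bar g|=\cO(1).
\]
Applied to the list $\beta^{[N]}$, this proves \eqref{eq:key1}.

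Next, replace each remaining $\lambda_k$ by $\lambda_k'=\min(\lambda_k,\beta)$. By Lemma \ref{lem:lin}, each replacement lowers $F$ by at most $(\lambda_k-\beta)^+\log\rho+1$. If $\beta=0$, then $F(\lambda')=\cO(1)$ and \eqref{eq:key2} follows.

Suppose that $\beta>0$. The first $m$ entries of $\lambda'$ equal $\beta$. Apply Lemma \ref{lem:two} with the first $m-1$ rows and observations included in $U$. For $0\le a\le\beta$, it gives
\[
F(\beta^{[m]},a)-F(\beta^{[m]})\le\frac a\beta\bigl[F(\beta^{[m]})-F(\beta^{[m-1]})\bigr]+\log36 .
\]
The increments $F(\beta^{[k]})-F(\beta^{[k-1]})$ are nonincreasing in $k$, so the bracket is at most $F(\beta^{[m]})/m$. By \eqref{eq:theta}, the right side is at most $\theta a\log\rho+\cO(1)$. Hence
\[
F(\lambda')\le F(\beta^{[m]})+\sum_{k>m}\bigl[F(\beta^{[m]},\lambda_k')-F(\beta^{[m]})\bigr]\le\theta\sum_k\lambda_k'\log\rho+\cO(1).
\]
Altogether,
\[
F(\lambda)\le\sum_{k\le\min(M,K)}\bigl[\theta\min(\lambda_k,\beta)+(\lambda_k-\beta)^+\bigr]\log\rho+\cO(1).
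\]
The bracket equals $\theta\lambda_k+(1-\theta)(\lambda_k-\beta)^+$, which proves \eqref{eq:key2}.
\end{IEEEproof}

The next lemma transfers these estimates to other fading laws.

\begin{lem}\label{lem:fading}
Fix $\lambda$ and a law with finite second moments for the matrix with rows $g_1,\dots,g_K$. Let $\tilde F(\lambda)$ be defined like $F(\lambda)$, but with this law. Then $\tilde F(\lambda)\le F(\lambda)+o(\log\rho)$. If the law has a density, then $\tilde F(\lambda)=F(\lambda)+o(\log\rho)$. Both estimates are uniform in the law of $(X,U)$.
\end{lem}
\begin{IEEEproof}
The proof is given in Appendix \ref{app:fading}.
\end{IEEEproof}

\subsection{Evaluation of the bound}

From now on, $\cE$ denotes an error term that is uniform over $P\in\cP$. Under Rayleigh fading it is bounded in terms of the antenna numbers alone. Under continuous fading with fixed exponents it is $o(\log\rho)$.

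Replacing an absent cross link by an independent Rayleigh link of exponent zero changes each $s_i$ and $I_{ik}$ by $\cO(1)$. This follows from Lemma \ref{lem:lin} with $\Gamma=\bI$, applied in both directions. In evaluating $R_i^*(P)$, here and in Section \ref{sec:inner}, we may therefore assume that all links are present.

Fix $P\in\cP$. The second-moment matrix of $(X_1,X_2)$ is at most $2\bI$. Since Gaussian vectors maximize entropy, Lemma \ref{lem:det}, applied to the columns of the channel matrices, gives
\begin{equation}\label{eq:o12}
I_{11}\le A_1\log\rho+\cE,\qquad I_{12}\le B_1\log\rho+\cE .
\end{equation}
Define $F$ with $X=X_1$ and $U=(U_1,Q)$. Let $\theta_1$ be the number given by Lemma \ref{lem:key} for $\beta=\alpha_{21}$ and $N=N_2$. Under Rayleigh fading, $s_1=F(\alpha_{21}^{[N_2]})$. Also $I_{13}=F(\Lambda_1)$, because $X_2$ is independent of $(U_1,X_1)$ given $Q$. Lemma \ref{lem:key}, with Lemma \ref{lem:fading} for other continuous laws, yields
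\begin{equation}\label{eq:o3}
s_1=\theta_1\sigma_1\log\rho+\cE,\qquad I_{13}\le(p_1+\mu_1\theta_1\sigma_1)\log\rho+\cE .
\end{equation}

To bound $I_{14}$, multiply $Y_1$ by a unitary matrix, depending only on $H_{12}$, that maps the column space of $H_{12}$ into the last $m_2$ coordinates. This splits $Y_1$ into
\begin{equation}\label{eq:rot}
Y'=\sqrt{\rho^{\alpha_{11}}}H'X_1+Z',\qquad
Y''=\sqrt{\rho^{\alpha_{11}}}H''X_1+\sqrt{\rho^{\alpha_{12}}}\tilde HX_2+Z'',
\end{equation}
of dimensions $N_1-m_2$ and $m_2$, with $\|\tilde H\|=\|H_{12}\|$. The matrix formed by the rows of $H_{21},H',H''$ has a density and finite second moments. Under Rayleigh fading its entries are i.i.d.\ $\CN(0,1)$. Let $\tilde Y$ be $\sqrt{\rho^{\alpha_{11}-\alpha_{12}}}H''X_1$ plus a fresh noise. Then
\[
I_{14}\le I(X_1;S_1,Y',\tilde Y|U_1,G)+I(X_1,X_2;Y''|\tilde Y,U_1,G).
\]
The first term is at most $F(\Lambda_1')+\cE$. By Lemma \ref{lem:lin} with $\Gamma=\sqrt{\rho^{\alpha_{12}}}\,\bI$ and Jensen's inequality, the second term is at most
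\[
m_2\log\bigl(1+\rho^{\alpha_{12}}(m_2+\E\|H_{12}\|^2)\bigr)=\sigma_2\log\rho+\cE .
\]
Lemma \ref{lem:key}, with the same $\theta_1$, gives
\begin{equation}\label{eq:o4}
I_{14}\le(q_1+\nu_1\theta_1\sigma_1)\log\rho+\cE .
\end{equation}
Define $\theta_2$ in the same way for user 2. Then \eqref{eq:o12}, \eqref{eq:o3} and \eqref{eq:o4} show that $R_i^*(P)\le\delta_i(\theta)\log\rho+\cE$ for $i=1,2$. The region \eqref{eq:D1}--\eqref{eq:D4} is closed, so the single-letter bound and Lemma \ref{lem:param} give the converse parts of Theorem \ref{thm:gdof}.

\section{GENERAL ACHIEVABILITY SCHEME}\label{sec:scheme}

\emph{Summary of the scheme:} Transmission takes place over $L$ blocks of length $n$. After each block, transmitter $i$ selects a quantized version of the interference it has just caused. The index of this quantization selects the cloud center of a superposition code in the next block, and the new message selects the satellite codeword. The receivers decode backwards. In each block they look for their own message and the two earlier indices at once.

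Fix $P\in\cP$. Put $V_j=(U_j,S_j)$, and let $I_{ik}'$ be $I_{ik}$ with $X_j$ replaced by $V_j$. We first check that
\begin{equation}\label{eq:gap}
I_{ik}'\ge I_{ik}-m_j,\qquad k=1,\dots,4 .
\end{equation}
Let $\eta=I(X_2;Y_1|X_1,V_2,G)$. Given $G$, the triples $(U_1,X_1,S_1)$ and $(U_2,X_2,S_2)$ are independent, and $Y_1$ depends on them only through $(X_1,X_2)$. Thus
\begin{align*}
I_{12}&=I(X_1,X_2,V_2;Y_1|G)=I_{12}'+\eta,\\
I_{11}&=I(X_1;Y_1|X_2,V_2,G)\le I(X_1,X_2;Y_1|V_2,G)=I_{11}'+\eta .
\end{align*}
The same steps apply to $I_{14}$ and $I_{13}$, because $I(X_2;Y_1,S_1|X_1,U_1,V_2,G)=\eta$. To bound $\eta$, subtract the contribution of $X_1$ from $Y_1$ and project onto the column space of $H_{12}$, which has dimension at most $m_2$. The part discarded is independent noise. The part retained differs from the projection of $S_2$ by noise of covariance $2\bI$. Hence $\eta\le m_2$, and \eqref{eq:gap} follows.

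If $R_i^*(P)\le m_j$, user $i$ is given a single message. Its transmitter still runs the scheme and its receiver has nothing to decode. Otherwise fix any $0<R_i<R_i^*(P)-m_j$. By \eqref{eq:gap},
\begin{equation}\label{eq:rates}
R_i<\min\{I_{i1}',\ I_{i2}'-s_j,\ I_{i3}',\ I_{i4}'-s_j\}.
\end{equation}

\emph{Codebooks:} Fix a small $\epsilon>0$. The indices $k,l$ of user $i$ take $\lceil2^{n(s_i+2\epsilon)}\rceil$ values, and its message $w$ takes $\lceil2^{nR_i}\rceil$ values. Independently for each block, draw the following sequences, symbol by symbol and conditionally independently:
\begin{itemize}
\item a sequence $Q^n$ from $P_Q$;
\item for each $k$, a cloud center $U_i^n(k)$ from $P_{U_i|Q}$;
\item for each $(k,w)$, a codeword $X_i^n(k,w)$ from $P_{X_i|U_i,Q}$, given $U_i^n(k)$ and $Q^n$;
\item for each $(k,l)$, another sequence from the same conditional law, and a fresh noise sequence.
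\end{itemize}
Let $S_i^n(k,l)$ be the result of multiplying the sequence in the last item by the matrices $\sqrt{\rho^{\alpha_{ji}}}H_{ji}(t)$ of that block and adding the accompanying noise. Given $U_i^n(k)$ and $G^n=(Q^n,\cH^n)$, these candidates are i.i.d.\ with law $P^n_{S_i|U_i,G}$. Delayed CSIT lets transmitter $i$ compute them before the next block.

\emph{Encoding:} Let $l_{i,0}=1$. In block $b$, transmitter $i$ sends $X_i^n(l_{i,b-1},w_{i,b})$. It then selects $l_{i,b}$ by rejection sampling, a standard method of channel simulation (see, e.g., \cite{HJMR}). Let $\mathcal L$ be the density of $P^n_{S_i|X_i,G}$ with respect to $P^n_{S_i|U_i,G}$ for the sequences actually used, and let $\gamma=2^{n(s_i+\epsilon)}$. Each candidate $S_i^n(l_{i,b-1},l)$ is accepted independently with probability $(\mathcal L/\gamma)\mathbf 1\{\mathcal L\le\gamma\}$. The index $l_{i,b}$ is the first one accepted, or $1$ if none is accepted.

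Let $\omega$ be the probability of $\{\mathcal L\le\gamma\}$ under $P^n_{S_i|X_i,G}$. A candidate is accepted with probability $\omega/\gamma$, and an accepted candidate has the law $P^n_{S_i|X_i,G}$ conditioned on $\{\mathcal L\le\gamma\}$. The law of the selected sequence is therefore within
\[
1-\omega+\exp(-\omega2^{n\epsilon})
\]
of $P^n_{S_i|X_i,G}$ in total variation. By the law of large numbers, $\omega\to1$ in probability. Let $\Xi$ consist of $G^n$, the cloud centers and codewords used, the two selected sequences, and the channel outputs of the block. The two selections and the channel noises are conditionally independent, so the law of $\Xi$ is within $o(1)$ of $P^n$ in total variation.

\emph{Decoding:} We treat receiver 1; receiver 2 is symmetric. Put $\kappa=I(V_2;Y_1|X_1,G)$.

\emph{Case I) $s_2<\kappa$.} Suppose that the receiver has the correct $l_{1,b}$ and $l_{2,b}$. To a hypothesis $(k_1,w,k_2)$ for $(l_{1,b-1},w_{1,b},l_{2,b-1})$ it associates the tuple
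\[
\bigl(G^n,\ U_1^n(k_1),\ X_1^n(k_1,w),\ S_1^n(k_1,l_{1,b}),\ U_2^n(k_2),\ S_2^n(k_2,l_{2,b}),\ Y_1^n\bigr).
\]
The selection rule examines neither the other clouds nor the unsent codewords. Hence, given $\Xi$, the tuple of a wrong hypothesis is obtained from the true tuple by redrawing some components from their codebook laws. If $\Xi$ had the exact law $P^n$, a wrong tuple of type $\tau$ would thus have a product law $P_\tau^n$. The table lists the five types. It gives the exponential growth rate of the number of hypotheses of each type, and the relative entropy $D_\tau$ of the true single-letter law of the tuple with respect to $P_\tau$.
\[
\begin{array}{l|l|l|l}
\text{wrong entries}&\text{redrawn from}&\text{growth rate}&D_\tau\\\hline
w\text{ only}&P_{X_1|U_1,G}&R_1&I_{13}'\\
w,k_2\text{ only}&P_{X_1|U_1,G}\,P_{V_2|G}&R_1+s_2+2\epsilon&I_{14}'\\
k_1\text{ but not }k_2&P_{U_1,X_1|G}\,P_{S_1|U_1,G}&R_1+s_1+2\epsilon&s_1+I_{11}'\\
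k_1\text{ and }k_2&P_{U_1,X_1|G}\,P_{S_1|U_1,G}\,P_{V_2|G}&R_1+s_1+s_2+4\epsilon&s_1+I_{12}'\\
k_2\text{ only}&P_{V_2|G}&s_2+2\epsilon&\kappa
\end{array}
\]
The last column follows from the chain rule and the independence of the two users given $G$. The term $s_1$ appears because, in a wrong cloud, $X_1$ and $S_1$ are independent given $(U_1,G)$.

Let $\mathcal A_n$ be the set of tuples whose log-likelihood ratio against $P_\tau^n$ is at least $n(D_\tau-\epsilon)$ for all five $\tau$. Then
\[
P^n(\mathcal A_n)\to1,\qquad P_\tau^n(\mathcal A_n)\le2^{-n(D_\tau-\epsilon)}.
\]
The receiver chooses the unique hypothesis whose tuple lies in $\mathcal A_n$. Its conditional error probability given $\Xi$ is at most the union bound truncated at $1$, which is a fixed function of $\Xi$ with values in $[0,1]$. Replacing the law of $\Xi$ by $P^n$ changes the mean of this function by $o(1)$. By \eqref{eq:rates} and $s_2<\kappa$, each growth rate is below $D_\tau-\epsilon$ when $\epsilon$ is small. So the error probability of the block tends to zero.

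\emph{Case II) $s_2\ge\kappa$.} The receiver omits $V_2$ from its tuples and never uses the indices of user 2. Only the first and third types remain. Their relative entropies become
\begin{align*}
I(X_1;Y_1,S_1|U_1,G)&=I_{14}'-\kappa\ge I_{14}'-s_2>R_1,\\
s_1+I(X_1;Y_1|G)&=s_1+I_{12}'-\kappa\ge s_1+I_{12}'-s_2>s_1+R_1 .
\end{align*}
The argument of Case I therefore applies again.

\emph{Termination and power:} After block $L$, the indices $l_{1,L}$ and $l_{2,L}$ are sent by time division to the receivers that need them. The links used for this have positive capacity. For receiver 1, this follows from $I_{11}'>0$ and, in Case I, from $\kappa>0$. Termination takes $\cO(n)$ channel uses, independently of $L$. A union bound over the $L$ blocks shows that backward decoding succeeds with probability tending to one.

A transmitter stays silent in any block in which its codeword has energy above $n(1+\epsilon)$, an event of vanishing probability. Appending $\lceil\epsilon nL\rceil$ silent channel uses then meets the power constraint. Fix a realization of the codebooks and of the sampling randomness with small error probability. Letting $n\to\infty$, then $L\to\infty$, then $\epsilon\to0$ completes the proof of Theorem \ref{thm:cap}.

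\section{GDOF REGION - ACHIEVABILITY}\label{sec:inner}

One family of inputs suffices in all interference regimes. Given $\theta\in[0,1]^2$, let $Q=(a_1,a_2)$ have independent components, with
\[
\Pr(a_i=0)=\theta_i,\qquad\Pr(a_i=\alpha_{ji})=1-\theta_i
\]
(if $\alpha_{ji}=0$, simply $a_i=0$). Given $Q$, let $X_i=U_i+X_i'$, where all four summands are independent and
\[
U_i\sim\CN\Bigl(0,\frac{1-\rho^{-a_i}}{M_i}\bI\Bigr),\qquad X_i'\sim\CN\Bigl(0,\frac{\rho^{-a_i}}{M_i}\bI\Bigr).
\]
Thus the satellite layer either takes all the power or reaches the other receiver at the noise level. In both cases $X_i\sim\CN(0,\bI/M_i)$.

Constant factors in the covariances change a log-determinant by $\cO(1)$. Lemma \ref{lem:det} therefore gives
\[
I_{11}=A_1\log\rho+\cE,\qquad I_{12}=B_1\log\rho+\cE,\qquad s_1=\theta_1\sigma_1\log\rho+\cE,
\]
\[
I_{13}=\E[\phi_1(a_1)]\log\rho+\cE=(p_1+\mu_1\theta_1\sigma_1)\log\rho+\cE .
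\]
For the fourth term, write
\[
I_{14}=I(X_2;Y_1|X_1,G)+I(X_1;Y_1,S_1|U_1,G).
\]
The first summand is $\sigma_2\log\rho+\cE$. In \eqref{eq:rot}, the interference plus noise in $Y''$ is Gaussian given $G$, with covariance at most $\rho^{\alpha_{12}}(1+\|H_{12}\|^2)\bI$. So the second summand is at least
\begin{multline*}
\E\log\Bigl|\bI+\rho^{-a_1}\bigl(\rho^{\alpha_{21}}H_{21}^\dagger H_{21}+\rho^{\alpha_{11}}H'^\dagger H'+\rho^{\alpha_{11}-\alpha_{12}}H''^\dagger H''\bigr)\Bigr|\\
-M_1\E\log\bigl(M_1(1+\|H_{12}\|^2)\bigr).
\end{multline*}
By Lemma \ref{lem:det},
\[
I_{14}\ge\E[\psi_1(a_1)]\log\rho+\cE=(q_1+\nu_1\theta_1\sigma_1)\log\rho+\cE .
\]
The same estimates hold for user 2, so $R_i^*(P)\ge\delta_i(\theta)\log\rho+\cE$. Together with Theorem \ref{thm:cap} and Lemma \ref{lem:param}, this completes the proof of Theorem \ref{thm:gdof}.

\section{DISCUSSION OF RESULTS}\label{sec:disc}

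\subsection{The Z-interference channel}

Let $H_{21}=0$, so that $\sigma_1=0$. By \eqref{eq:facts} in Appendix \ref{app:param}, formula \eqref{eq:delta} reduces to
\[
\delta_1=\min\{A_1,\ B_1-\theta_2\sigma_2\},\qquad\delta_2=\min\{A_2,\ p_2+\mu_2\theta_2\sigma_2\}.
\]
For a given $d_1\le A_1$, the best choice is $\theta_2\sigma_2=\min(\sigma_2,B_1-d_1)$. Since $p_2+\mu_2\sigma_2=\phi_2(0)\ge A_2$, Corollary \ref{cor:Z} follows.

The setting of \cite{MV} is $\alpha_{11}=\alpha_{22}=1$ and $\alpha_{12}=\alpha$. With $n_2=\min(M_2,N_1+N_2)$ and $\alpha>0$, the slope in \eqref{eq:Z} is
\[
\mu_2=1+\frac{n_2-m_2}{m_2}\min\Bigl(1,\frac1\alpha\Bigr).
\]
Theorem 1 of \cite{MV} states \eqref{eq:Z} with $n_2/m_2$ in place of $\mu_2$. The two regions agree when $\alpha\le1$ or $M_2\le N_1$. When $\alpha>1$ and $M_2>N_1$, we have $B_1=\sigma_2$ and $\mu_2<n_2/m_2$. The true region is then strictly larger whenever the weighted bound of \cite{MV} is active.

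For example, take $(M_1,M_2,N_1,N_2)=(1,2,1,1)$, $\alpha=3/2$ and $d_1=1$. The bound of \cite{MV} is $d_2\le1/2$, whereas the optimum is $d_2=5/6$. The following scheme, which does not rely on Section \ref{sec:scheme}, already exceeds $1/2$.

Use four blocks of equal length, with user 1 sending one GDoF in each. In the first block, transmitter 2 sends a white Gaussian codeword carrying $5/2$ GDoF at full power. It quantizes the resulting interference at the noise level, which takes $3/2$ GDoF, and sends the index over the other three blocks at $1/2$ GDoF per block. Receiver 1 decodes the index by treating its own signal as noise, and can then cancel the interference in all four blocks. Receiver 2 also decodes the index. It then has two observations of the first block, with exponents $1$ and $3/2$, and decodes its $5/2$ GDoF. This achieves $(1,5/8)$.

The step that fails in \cite[Sec.~IV]{MV} is the use of one covariance matrix for two purposes. In the extremal inequality, the matrix describes the uncertainty about $X_2(t)$ that remains given the past. In the bound on $h(Y_1(t)|\cH(t))$, it must describe the whole transmitted signal. During a retransmission the former can be negligible while the latter has full power.

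\subsection{Sum-GDoF of the symmetric channel}

In the setting of Corollary \ref{cor:sym}, drop the user indices and measure GDoF in units of $N$. The case $\alpha=0$ is immediate. For $\alpha>0$,
\[
A=1,\qquad B=\max(1,\alpha),\qquad p=(1-\alpha)^+,\qquad q=\max(\alpha,1-\alpha),
\]
\[
\mu=1+(r-1)\min\Bigl(1,\frac1\alpha\Bigr),\qquad\nu=1+(r-1)\min\Bigl(1,\frac{(1-\alpha)^+}\alpha\Bigr).
\]
The linear system \eqref{eq:sys} in Appendix \ref{app:param} is symmetric in the users. By averaging, we may take $d_1=d_2=d$ and $x_1=x_2=x$, and the best choice is $x=B-d$. Hence
\[
d=\min\Bigl\{A,\ B-\frac{B-p}{1+\mu},\ B-\frac{B-q}{\nu}\Bigr\}.
\]
For $\alpha\le1$, the last two terms are $1-\alpha/(1+r)$ and $1-\min(\alpha,1-\alpha)/\nu$, and they cross at $\alpha=2/3$. For $\alpha\ge1$, the last term equals $\alpha$ and is inactive. This proves Corollary \ref{cor:sym}.

For $r=1$ the corollary gives the W-curve of \cite{ETW}. For $r=2$, the second segment is the parabola $1-\alpha+\alpha^2$, and the interference-free GDoF is regained at $\alpha=(1+\sqrt5)/2$.

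For $M=2$ and $N=1$, \cite[Theorem 1]{ZZX} states the per-user value $1-\alpha/3$ for $\alpha\le1$ and $\min(1,(1+\alpha)/3)$ for $\alpha>1$, and identifies it with the upper bound of \cite{MV2}. Corollary \ref{cor:sym} confirms this value for $2/3\le\alpha\le1$ and for $\alpha\ge2$. For $1<\alpha<2$ the true value is larger; the converse in \cite{ZZX} contains the step discussed above. For $0<\alpha<2/3$ the true value is smaller, because of \eqref{eq:D4}. The weak interference scheme of \cite{ZZX} asks a single antenna to recover both a signal of power $\rho^{1-\alpha}$ and interference of power $\rho^\alpha$, although their sum carries only $\max(\alpha,1-\alpha)$ GDoF.

\subsection{Comparison with the DoF region and with perfect CSIT}

When all exponents equal $1$, we have $p_i=0$, $q_i=m_j$, and
\[
\mu_i=\frac{\min(M_i,N_1+N_2)}{m_i},\qquad\nu_i=\frac{\min(M_i,N_1+N_2-m_j)}{m_i}.
\]
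Then \eqref{eq:D2} gives the bounds $L_1$ and $L_2$ of \cite{VV}. Under Condition 1 of that paper, \eqref{eq:D3} becomes
\[
d_1+\frac{N_1+2N_2-M_2}{N_2}\,d_2\le N_1+N_2,
\]
which is its bound $L_4$.

When all terminals have one antenna and the exponents are arbitrary, $\mu_i=\nu_i=1$ and the two instances of \eqref{eq:D4} coincide. The seven remaining inequalities form the perfect CSIT GDoF region of \cite{ETW}.

\section{CONCLUSION}\label{sec:conc}

We have determined the GDoF region of the two-user MIMO IC with delayed CSIT for all antenna numbers and link strengths. It is the same for every continuous fading law of finite variance, and it is achieved by one scheme with one time-sharing parameter per user. We have also characterized the capacity region to within one bit per receive antenna. That characterization involves an optimization over auxiliary variables. Under Rayleigh fading we solved the optimization up to a further constant, which we did not try to minimize. An explicit solution with a constant gap for other fading laws is left open.

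\appendices

\section{Proof of Lemma \ref{lem:param}}\label{app:param}

We first record that
\begin{equation}\label{eq:facts}
\max(A_i,\sigma_j)\le B_i\le\psi_i(0),\qquad A_i\le\phi_i(0),\qquad\phi_i(a)\le\psi_i(a),\qquad\mu_i,\nu_i\ge1 .
\end{equation}
The lower bounds on $B_i$ and $\phi_i(0)$ are immediate from the definition of $f$. Lowering $m_j$ entries of a list by $\alpha_{ij}$ lowers $f$ by at most $\sigma_j$, so $\phi_i\le\psi_i$.

Next, $B_i=k\alpha_{ii}+l\alpha_{ij}$ for some nonnegative integers $k\le M_i$ and $l\le m_j$ with $k+l\le N_i$. Among the last $N_i$ entries of $\Lambda_i'$ we can choose $k$, of which at most $m_j-l$ are lowered. Thus $\psi_i(0)\ge\sigma_j+k\alpha_{ii}-(m_j-l)\alpha_{ij}=B_i$.

Finally, for $\beta\ge0$, the difference $f(M,\lambda)-f(M,\lambda-\beta)$ is the sum of $\min(\lambda_k^+,\beta)$ over the $\min(M,K)$ largest entries. For $M=M_i$, $\beta=\alpha_{ji}$ and $\lambda=\Lambda_i$ or $\Lambda_i'$, this sum is at least $\sigma_i$. This proves \eqref{eq:facts}. Since $B_i\ge\sigma_j$ and $q_i\ge\sigma_j$, we also have $\delta_i(\theta)\ge0$.

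Put $x_i=\theta_i\sigma_i$. A pair with $0\le d_i\le A_i$ lies in the union of the rectangles if and only if there are $x_i\in[0,\sigma_i]$ such that, for both users,
\begin{equation}\label{eq:sys}
(\mathrm a_i)\ \ d_i+x_j\le B_i,\qquad
(\mathrm b_i)\ \ d_i\le p_i+\mu_ix_i,\qquad
(\mathrm c_i)\ \ d_i+x_j\le q_i+\nu_ix_i .
\end{equation}

The restriction $x_i\in[0,\sigma_i]$ can be dropped. Indeed, take a real solution and move each $x_i$ to the nearest point of $[0,\sigma_i]$. Condition $(\mathrm a_i)$ could fail only if $x_j$ was raised to $0$, and then it follows from $A_i\le B_i$. Condition $(\mathrm b_i)$ could fail only if $x_i$ was lowered to $\sigma_i$, and then it follows from $A_i\le\phi_i(0)$. If $x_i$ was lowered, $(\mathrm c_i)$ follows from $(\mathrm a_i)$ and $B_i\le\psi_i(0)$. If $x_j$ was raised, $(\mathrm c_i)$ follows from $(\mathrm b_i)$ and $\phi_i\le\psi_i$. In all other cases $(\mathrm c_i)$ is preserved.

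Suppose that \eqref{eq:sys} has a solution. By $(\mathrm a_j)$, $x_i\le B_j-d_j$. Substituting this in $(\mathrm b_i)$ gives \eqref{eq:D2}. Substituting it in $(\mathrm c_i)$, along with $x_j\ge(d_j-p_j)/\mu_j$, gives \eqref{eq:D3}. Eliminating $x_j$ between $(\mathrm c_i)$ and $(\mathrm c_j)$ gives
\[
d_i+\frac{d_j-q_j}{\nu_j}\le q_i+\Bigl(\nu_i-\frac1{\nu_j}\Bigr)x_i .
\]
The coefficient of $x_i$ is nonnegative, so $x_i\le B_j-d_j$ gives \eqref{eq:D4}.

Conversely, assume \eqref{eq:D1}--\eqref{eq:D4}, and for both users set
\[
x_j=\min\{B_i-d_i,\ q_i-d_i+\nu_i(B_j-d_j)\}.
\]
Then $(\mathrm a_1)$ and $(\mathrm a_2)$ hold. If the first term attains the minimum, $(\mathrm b_j)$ is \eqref{eq:D2} with the users exchanged, and $(\mathrm c_j)$ holds by the definition of $x_i$. If the second term attains it, $(\mathrm b_j)$ is \eqref{eq:D3}. In that case \eqref{eq:D4} reads $B_j\le q_j+\nu_jx_j$, so $(\mathrm c_j)$ follows from $(\mathrm a_j)$. This proves the lemma.

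\section{Proof of Lemma \ref{lem:fading}}\label{app:fading}

Let $\rho\ge4$ and $D=\mathrm{diag}(\rho^{\lambda_k/2})$. For a fixed $K\times M$ matrix $\Omega$, let $J(\Omega)=I(X;D\Omega X+Z|U)$, where $Z$ is a fresh noise. Then $F(\lambda)$ and $\tilde F(\lambda)$ are the means of $J$ under the two matrix laws. We show that no matrix does much better than the Gaussian average:
\begin{equation}\label{eq:generic}
J(\Omega)\le F(\lambda)+K\log(1+\|\Omega\|^2)+c_0\log\log\rho\qquad\text{for all }\Omega,
\end{equation}
where $c_0\ge0$ depends only on $\lambda$.

Let $\omega$ be the conditional law of $X$ given $U$. Define
\[
\chi(u)=\prod_{k=1}^K(1+\rho^{\lambda_k}u^2)^{-1},\qquad\bar\ell=\Bigl\lceil\tfrac12\max_k\lambda_k^+\log\rho\Bigr\rceil .
\]
Put $b_0(x)=1$ and $b_\ell(x)=\omega\{x':\|x-x'\|\le2^{-\ell}\}$ for $\ell\ge1$, and let
\[
\Psi(x)=\sum_{\ell=0}^{\bar\ell}b_\ell(x)\chi(2^{-\ell}).
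\]
The function $\chi$ is decreasing, $\chi(u/2)\le4^K\chi(u)$, and $\chi(2^{-\bar\ell})\ge2^{-K}$. Splitting into dyadic shells around $x$ therefore gives
\begin{equation}\label{eq:shell}
\int\chi(\|x-x'\|)\,\omega(dx')\le4^K\Psi(x).
\end{equation}

\emph{Lower bound on $F$:} Let $g$ be the Gaussian matrix. By the definition of mutual information,
\[
F(\lambda)=-\E\log\int\exp\bigl(\|Z\|^2-\|Z+Dg(X-x')\|^2\bigr)\,\omega(dx').
\]
For any vector $v$, we have $\|Z+v\|^2\ge\frac12\|v\|^2-\|Z\|^2$. For any fixed $z$,
\[
\E\exp\bigl(-\tfrac12\|Dgz\|^2\bigr)=\prod_k\bigl(1+\tfrac12\rho^{\lambda_k}\|z\|^2\bigr)^{-1}\le2^K\chi(\|z\|).
\]
Jensen's inequality with respect to $g$, followed by \eqref{eq:shell}, gives
\begin{equation}\label{eq:Flow}
F(\lambda)\ge-\E\log\Psi(X)-\cO(1).
\end{equation}

\emph{Upper bound on $J$:} Let $Y=D\Omega X+Z$ and $\Sigma_\ell=\bI+4^{-\ell}\|\Omega\|^2D^2$, so that
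\[
|\Sigma_\ell|^{-1}\ge\chi(2^{-\ell})(1+\|\Omega\|^2)^{-K}.
\]
Let $\gamma_0$ be the density of $\CN(0,\Sigma_0)$. For $\ell\ge1$, let $\gamma_\ell$ be the mixture of the densities $\CN(D\Omega x',\Sigma_\ell)$ with $x'\sim\omega$. Let $\gamma$ be the average of $\gamma_0,\dots,\gamma_{\bar\ell}$. We have $Y^\dagger\Sigma_0^{-1}Y\le2\|Z\|^2+2K\|X\|^2$. Also, if $\|X-x'\|\le2^{-\ell}$, then
\[
(Y-D\Omega x')^\dagger\Sigma_\ell^{-1}(Y-D\Omega x')\le2\|Z\|^2+2K .
\]
It follows that
\[
\gamma(Y)\ge\frac{\Psi(X)\exp\bigl(-2\|Z\|^2-2K-2K\|X\|^2\bigr)}{(\bar\ell+1)\,\pi^K(1+\|\Omega\|^2)^K}.
\]
Since $h(Y|U)\le-\E\log\gamma(Y)$, we obtain
\[
J(\Omega)\le-\E\log\Psi(X)+K\log(1+\|\Omega\|^2)+\log(\bar\ell+1)+\cO(1).
\]
Together with \eqref{eq:Flow}, this proves \eqref{eq:generic}. Averaging \eqref{eq:generic} over $\Omega$ gives the first claim of the lemma.

For the second claim, let $\Delta(\Omega)\ge0$ be the right side of \eqref{eq:generic} minus the left side. Its Gaussian mean is $\cO(\log\log\rho)$. By Markov's inequality, the set $\{\Delta>\sqrt{\log\rho}\}$ has Gaussian measure tending to zero, uniformly in the law of $(X,U)$. A law with a density is absolutely continuous with respect to the Gaussian law, so the probability of this set under the given law also tends to zero uniformly. Outside the set, $F(\lambda)-J(\Omega)\le\sqrt{\log\rho}$. On the set, $F(\lambda)-J(\Omega)\le F(\lambda)=\cO(\log\rho)$ by \eqref{eq:Ftriv}. Hence $F(\lambda)-\tilde F(\lambda)\le o(\log\rho)$, which completes the proof.

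\end{document}
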